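\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of entropy maximization for cube projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pang's theorem that, for $n\ge150$, the main
diagonals of the $n$-dimensional cube are exactly the directions whose
marginals have maximal entropy. We tilt the diagonal marginal so that a
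prescribed point becomes its mode. The decisive Fourier integrand is then
nonnegative outside a small tail, and no Gaussian approximation is needed.
\end{abstract}

\section{Introduction}

Consider a random point $(U_1,\ldots,U_n)$ distributed uniformly in
$[-1,1]^n$. Its marginal in the direction of a unit vector $a$ is
$\sum_i a_iU_i$. The variance of this marginal does not depend on $a$,
but its differential entropy does. Here $h(X)=-\int f\log f$ denotes the
entropy of a random variable $X$ with density $f$.

The conjecture that the main diagonals give the largest entropy is due to
Eskenazis, Nayar, and Tkocz \cite[Question~9]{ENT}. Pang \cite{Pang}
established it in the following range, and our purpose is to give a simpler
proof of this result.

\begin{theorem}[Pang]\label{thm:main}
If $n\ge150$ and $a\in\R^n$ is a unit vector, then
\[
 h\left(\sum_{i=1}^n a_iU_i\right)\le h\left(\frac1{\sqrt n}\sum_{i=1}^nU_i\right).
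\]
The two sides are equal precisely when $|a_1|=\cdots=|a_n|$.
\end{theorem}

Analogous theorems hold for Gaussian mixtures \cite{ENT} and, under a
condition on the shape parameter, for gamma variables \cite{BNZ}.
For the cube, Ky \cite{Ky} settled the dimensions $n\le149$ with computer
assistance; see also \cite[Section~10.18.1]{Senge}. Ky uses
Theorem~\ref{thm:main} as an input for $n\ge150$, and we know of no earlier
proof of that theorem other than Pang's.

Let $p$ be the density of $U_1+\cdots+U_n$, and let $V=-\log p$.
Bartczak, Nayar, and Zwara \cite[Section~8.3.1]{BNZ} reduced the conjecture
to the inequality $V'''\ge0$ on $(0,n)$. To prove it at a point $x$, Pang
tilts $p$ so that $x$ becomes the \emph{mean}, as in the saddlepoint method
\cite{Daniels}. The sign of $V'''(x)$ then depends on the tilted density and
its first three derivatives. Pang estimates all four quantities by comparing
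Fourier integrals with Gaussian ones, and the sign results from a
competition between their leading terms.

We tilt so that $x$ becomes the \emph{mode}. If $w$ is the tilted density,
then at the mode $w'=0$ and $(\log w)'''=w'''/w$. Thus only the sign of
$w'''$ matters, and we may add any multiple of $w'$ to it. We choose the
multiple so that the Fourier integrand contains a perfect square and is
nonnegative up to a small tail. One crude comparison between the central
part and the tail then both locates the mode and gives the sign of $w'''$
there.

Several ingredients come from \cite{Pang}: the standardized tilted summand,
the bounds on its characteristic function and odd moments, and the idea of
using the single crossing of its density with its reflection to factor out
the third moment. We prove everything that we use from there, with shorter
arguments for the moment bounds and for the entropy reduction. Apart from
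textbook analysis, we rely only on the fact that a convolution of
log-concave densities is log-concave \cite{Prekopa}.

The reduction to $V'''\ge0$ is in Section~\ref{sec:entropy}.
Section~\ref{sec:tilt} passes to the mode of the tilted density, and
Section~\ref{sec:sine} completes the proof.
Appendix~\ref{sec:moments} contains the bounds for one summand.

\section{Entropy comparison}\label{sec:entropy}

Fix $n\ge150$ throughout. The density $p$ is even and log-concave, belongs
to $C^{n-2}(\R)$, and is positive exactly on $(-n,n)$. Hence $V$ is even,
convex, and $C^3$ on this interval. Write $S_a=\sum_i a_iU_i$ and
$S=\sum_iU_i$. By symmetry and the scaling rule
$h(\lambda X)=h(X)+\log\lambda$, it is enough to compare $h(S_a)$ with
$h(S)$ when
\begin{equation}\label{eq:normal}
 a_1,\ldots,a_n\ge0,\qquad \sum_{i=1}^na_i^2=n.
\end{equation}

The following comparison goes back to Lata\l a and Oleszkiewicz \cite{LO};
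see also \cite[Lemma~2.1]{Pang}. We prove it by differentiating along a path.

\begin{lemma}\label{lem:balance}
Let $\Phi\in C^2(\R)$, with $\Phi''$ even and nondecreasing on $[0,\infty)$.
If $a$ satisfies \eqref{eq:normal}, then $\E[\Phi(S_a)]\le\E[\Phi(S)]$.
\end{lemma}

\begin{proof}
For $0\le\lambda\le1$, let $c_i=\sqrt{\lambda+(1-\lambda)a_i^2}$ and
$m_i=\E[U_i^2\Phi''(S_c)]$. Integration by parts in $U_i$ gives
$\E[U_i\Phi'(S_c)]=\frac12c_i\,\E[(1-U_i^2)\Phi''(S_c)]$.
Since $\sum_i(a_i^2-1)=0$, for $0<\lambda<1$ we get
\[
 \frac{\mathrm d}{\mathrm d\lambda}\E[\Phi(S_c)]
 =\frac14\sum_i(a_i^2-1)m_i
 =\frac1{4n}\sum_{i<j}(a_i^2-a_j^2)(m_i-m_j).
\]
The $c_i$ are ordered like the $a_i$, so it suffices to show that
$c_1\ge c_2$ implies $m_1\ge m_2$.

If a continuous function is even and nondecreasing in $|x|$, then so is its
average over $[x-c_i,x+c_i]$, because $|x+c_i|\ge|x-c_i|$ for $x\ge0$.
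Therefore $g(x)=\E[\Phi''(x+\sum_{i\ge3}c_iU_i)]$ is a nondecreasing
function of $|x|$. Exchanging $U_1$ and $U_2$ gives
\[
 2(m_1-m_2)=\E\bigl[(U_1^2-U_2^2)\bigl(g(c_1U_1+c_2U_2)-g(c_2U_1+c_1U_2)\bigr)\bigr].
\]
The integrand is nonnegative, since
$(c_1U_1+c_2U_2)^2-(c_2U_1+c_1U_2)^2=(c_1^2-c_2^2)(U_1^2-U_2^2)$.
\end{proof}

We deduce the criterion of \cite{BNZ} by the usual cross-entropy argument.

\begin{proposition}\label{prop:criterion}
Suppose that $V'''\ge0$ on $(0,n)$. If $a$ satisfies \eqref{eq:normal} and
$a\ne(1,\ldots,1)$, then $h(S_a)<h(S)$.
\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality, $\ell=\sum_ia_i<n$. Define $\Phi$ on $\R$ by
\[
 \Phi(0)=V(0),\qquad\Phi'(0)=0,\qquad\Phi''(x)=V''(\min\{|x|,\ell\}).
\]
Then $\Phi=V$ on $[-\ell,\ell]$, which is the support of $S_a$, and
$\Phi\le V$ on $(-n,n)$. Both $S_a$ and $S$ have bounded, compactly supported
densities, so their entropies are finite. Their supports differ, so the
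relative entropy $\E[V(S_a)]-h(S_a)$ is strictly positive.
Lemma~\ref{lem:balance} now gives
\[
 h(S_a)<\E[V(S_a)]=\E[\Phi(S_a)]\le\E[\Phi(S)]\le\E[V(S)]=h(S).\qedhere
\]
\end{proof}

\section{Tilting to the mode}\label{sec:tilt}

Let $K(t)=\log(\sinh t/t)$. For $t>0$, let $X$ have density
$\frac12e^{tu-K(t)}$ on $[-1,1]$. The cumulants of $X$ are the derivatives
of $K$ at $t$. In particular, its mean is $\mu=K'(t)$ and its variance is
$\sigma^2=K''(t)$. Put
\[
 Y=\frac{X-\mu}{\sigma},
\]
and let $w$ be the density of the sum of $n$ independent copies of $Y$.
Tilting commutes with convolution, so
\begin{equation}\label{eq:tilt}
 w(y)=\sigma e^{tx-nK(t)}p(x),\qquad\text{where }x=n\mu+\sigma y.
\end{equation}

\begin{lemma}\label{lem:mode}
Suppose that for every $t>0$ there is $y\in\R$ with $w'(y)=0$ and
$w'''(y)<0$. Then $V'''\ge0$ on $(0,n)$.
\end{lemma}

\begin{proof}
Fix $x_0\in(0,n)$ and let $t=V'(x_0)$. Since $V$ is even and convex,
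$t\ge0$. If $t=0$, then $V'$ vanishes on $[0,x_0]$ and $V'''(x_0)=0$.

If $t>0$, take $y$ as in the hypothesis and put $x=n\mu+\sigma y$.
Outside $(-n,n)$, the function $p$ and its first three derivatives vanish.
Thus $w'''(y)\ne0$ forces $|x|<n$. Differentiating the logarithm of
\eqref{eq:tilt} and using $w'(y)=0$, we find
\[
 V'(x)=t,\qquad V'''(x)=-\frac{w'''(y)}{\sigma^3w(y)}>0.
\]
If $x\ne x_0$, the monotone function $V'$ would be constant between $x$ and
$x_0$, giving $V'''(x)=0$. Hence $x=x_0$ and $V'''(x_0)>0$.
\end{proof}

\section{Sine estimates}\label{sec:sine}

Fix $t>0$ and let $\varphi(v)=\E[e^{ivY}]$. The next lemma is proved in
Appendix~\ref{sec:moments}. Except for the bound on the fourth moment, its
statements appear in \cite[Lemmas~4.1 and~4.2]{Pang}.

\begin{lemma}\label{lem:moments}
We have
\[
 -2\le\E[Y^3]<0,\qquad \E[Y^4]\le9,\qquad \E[Y^5]\ge22\,\E[Y^3],
\]
and $|\varphi(v)|^2\le(1+v^2)^{-1}$ for all real $v$.
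\end{lemma}

\subsection{The sine expectation of one summand}

The mode of $w$ will lie slightly to the right of its mean, so we allow a
small shift of $Y$. The proof below adapts the single-crossing argument of
\cite[Lemma~4.3]{Pang}, which draws on \cite{DLS,MS}. We apply it to a
derivative of the sine expectation.

\begin{lemma}\label{lem:slope}
Let $0\le\eps\le1$, $Z=Y-\eps$, and $\gamma=-\E[Z^3]/6$. Define a continuous
function $Q$ on $[0,\infty)$ by $Q(0)=-\eps$ and $Q(v^2)=\E[\sin(vZ)]/v$ for
$v>0$. Then $\gamma>0$, and for every $r>0$,
\begin{equation}\label{eq:slope}
 |Q'(r)|\le\gamma,\qquad Q'(r)\ge\gamma\left(1-\frac{11}5r\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $m=-\E[Y^3]\in(0,2]$. Then $6\gamma=m+3\eps+\eps^3>0$, and
Lemma~\ref{lem:moments} gives
\begin{equation}\label{eq:fifth}
 -\E[Z^5]=-\E[Y^5]+5\eps\E[Y^4]+10\eps^2m+10\eps^3+\eps^5
 \le22m+65\eps+11\eps^3\le132\gamma.
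\end{equation}

The density $f$ of $Z$ is nondecreasing up to the right endpoint of its
support and vanishes beyond it. So there is $\beta\ge0$ such that
$f(z)-f(-z)$ is nonnegative for $0<z<\beta$ and nonpositive for $z>\beta$.
If $g$ is even, continuous, and nondecreasing on $[0,\infty)$, with $g(0)=0$,
it follows that
\begin{equation}\label{eq:crossing}
 \E[Zg(Z)]=-\eps g(\beta)+\int_0^\infty z\,[g(z)-g(\beta)]\,[f(z)-f(-z)]\dd z\le0.
\end{equation}

Let $v=\sqrt r$. Differentiating
$\sin(vz)/v=z\int_0^1\cos(\lambda vz)\dd\lambda$ with respect to $r$ gives
$Q'(r)=-\E[ZG(Z)]$, where
\[
 G(z)=\frac z{2v}\int_0^1\lambda\sin(\lambda vz)\dd\lambda,\qquad
 G'(z)=\frac z2\int_0^1\lambda^2
 \left[\frac{\sin(\lambda vz)}{\lambda vz}+\cos(\lambda vz)\right]\mathrm d\lambda.
\]
The bracket has absolute value at most $2$ and is at least
$2-\frac23\lambda^2rz^2$. For $z>0$ we thus have $|G'(z)|\le z/3$ and
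$G'(z)\ge z/3-rz^3/15$. Hence \eqref{eq:crossing} applies to the even functions
\[
 \frac{z^2}6\pm G(z)\qquad\text{and}\qquad G(z)-\frac{z^2}6+\frac{rz^4}{60}.
\]
This gives $|Q'(r)|\le\gamma$ and $Q'(r)\ge\gamma+r\E[Z^5]/60$.
Now use \eqref{eq:fifth}.
\end{proof}

\subsection{The sine expectation of the sum}

Set $\delta=\sqrt{22/n}$. Then $\delta^2<3/20$, so $8\delta<\pi$, and
\eqref{eq:slope} gives
\begin{equation}\label{eq:central}
 Q'(r)\ge\tfrac23\gamma\qquad(0<r\le\delta^2).
\end{equation}
For $0\le v\le\delta$ we have $\Re\varphi(v)\ge1-v^2/2>11/12$.
Lemma~\ref{lem:slope} with $\eps=0$, in which case $\gamma\le1/3$, gives
$0\le\Im\varphi(v)\le v^3/3$ on the same interval. The argument
$\vartheta=\arctan(\Im\varphi/\Re\varphi)$ of $\varphi$ therefore satisfies
\begin{equation}\label{eq:phase}
 0\le\vartheta(v)\le\frac4{11}v^3\le\frac{8v}n\qquad(0\le v\le\delta).
\end{equation}

For $b\in[0,\delta]$, we choose the shift that makes $Q$ vanish at $b^2$.
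Namely, let $\eps=\eps(b)=\vartheta(b)/b$, with $\eps(0)=0$. By
\eqref{eq:phase}, $\eps(b)$ is continuous in $b$ and lies in $[0,8/n]$.
Let $Q$ and $\gamma$ be as in Lemma~\ref{lem:slope} for this shift, and let
$\psi(v)=e^{-i\eps v}\varphi(v)$. Then $\Im\psi(v)=vQ(v^2)$ and $Q(b^2)=0$.
For $v>0$ with $v\ne b$, define $H(v)$ by
\begin{equation}\label{eq:H}
 \Im[\psi(v)^n]=n\gamma\,v(v^2-b^2)H(v).
\end{equation}
The value of $H$ at $b$ plays no role.

\begin{lemma}\label{lem:dominance}
For every $b\in[0,\delta]$, we have $H\ge0$ on $(0,\delta]$ and
\begin{equation}\label{eq:dominance}
 \int_0^\delta v^2(v^2-b^2)^2H(v)\dd v>\int_\delta^\infty v^6|H(v)|\dd v.
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi(v)=|\varphi(v)|e^{i\theta}$. By the mean value theorem, there is
$\xi$ between $b^2$ and $v^2$ such that
\begin{equation}\label{eq:factors}
 H(v)=\frac{Q'(\xi)}{\gamma}\cdot\frac{\sin n\theta}{n\sin\theta}\cdot|\varphi(v)|^{n-1}.
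\end{equation}
The middle factor is understood by continuity when $\sin\theta=0$, and its
absolute value is at most one.

\medskip\noindent\emph{The central part.}
For $0<v\le\delta$ we may take $\theta=\vartheta(v)-\eps v$. Both terms lie in
$[0,8v/n]$, so $|n\theta|\le8v<\pi v/\delta$. Together with
\eqref{eq:central}, this shows that all three factors in \eqref{eq:factors}
are positive. If $v\le\delta/2$, the first is at least $2/3$, the second is
at least $2/\pi$, and the third is at least
\[
 \left(1-\frac{\delta^2}8\right)^n\ge\exp\left(-\frac{11n}{4n-11}\right)
 >e^{-2.81}>\frac3{50}.
\]
Hence $H>1/40$ on $(0,\delta/2]$. Minimizing a quadratic in $b^2$ gives
$\int_0^Lv^2(v^2-b^2)^2\dd v\ge4L^7/175$ for every $L>0$. Taking
$L=\delta/2$, we see that the left side of \eqref{eq:dominance} is at least
$\delta^7/224000$.

\medskip\noindent\emph{The tail.}
Let $v\ge\delta$. The weighted arithmetic--geometric mean inequality gives
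$1+v^2\ge(1+\delta^2)(v/\delta)^{2\delta^2/(1+\delta^2)}$. Since $n\ge150$,
\[
 \frac{(n-1)\delta^2}{1+\delta^2}=\frac{22(n-1)}{n+22}\ge19,\qquad
 \frac{n-1}2\log(1+\delta^2)\ge\frac{(n-1)\delta^2}{2+\delta^2}
 =\frac{11(n-1)}{n+11}\ge10.
\]
By \eqref{eq:factors}, \eqref{eq:slope}, and Lemma~\ref{lem:moments},
\[
 |H(v)|\le(1+v^2)^{-(n-1)/2}\le e^{-10}(\delta/v)^{19}.
\]
So the right side of \eqref{eq:dominance} is at most
$e^{-10}\delta^7/12<\delta^7/264000$.
\end{proof}

\subsection{The third derivative at the mode}

\begin{proposition}\label{prop:third}
For every $t>0$ there is $y\in\R$ with $w'(y)=0$ and $w'''(y)<0$.
\end{proposition}

\begin{proof}
For $b\in[0,\delta]$, let $y_b=n\eps(b)$. By Lemma~\ref{lem:moments}, we may
differentiate the inversion formula
$w(y)=\frac1{2\pi}\int_\R e^{-ivy}\varphi(v)^n\dd v$ three times under the
integral. This gives
\[
 w'(y_b)=\frac1\pi\int_0^\infty v\Im[\psi(v)^n]\dd v,\qquad
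 w'''(y_b)=-\frac1\pi\int_0^\infty v^3\Im[\psi(v)^n]\dd v.
\]
Substituting \eqref{eq:H}, we obtain
\begin{align}
 w'(y_b)&=\frac{n\gamma}\pi\int_0^\infty v^2(v^2-b^2)H(v)\dd v,\label{eq:first}\\
 w'''(y_b)+b^2w'(y_b)&=-\frac{n\gamma}\pi\int_0^\infty v^2(v^2-b^2)^2H(v)\dd v.\label{eq:third}
\end{align}
By Lemma~\ref{lem:dominance}, $\int_0^\infty v^2P(v)H(v)\dd v>0$ for every
polynomial $P$ satisfying
\[
 P(v)\ge(v^2-b^2)^2\quad\text{on }[0,\delta],\qquad
 |P(v)|\le v^4\quad\text{on }[\delta,\infty).
\]
For $b=0$, the choice $P(v)=\delta^2v^2$ and \eqref{eq:first} give
$w'(y_0)>0$. For $b=\delta$, the choice $P(v)=\delta^2(\delta^2-v^2)$ gives
$w'(y_\delta)<0$. By continuity, $w'(y_b)=0$ for some $b\in(0,\delta)$.
For this $b$, the choice $P(v)=(v^2-b^2)^2$ and \eqref{eq:third} give
$w'''(y_b)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:third} and Lemma~\ref{lem:mode} show that $V'''\ge0$ on
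$(0,n)$. After changing signs and rescaling,
Proposition~\ref{prop:criterion} gives the strict inequality unless all
$|a_i|$ are equal. If they are equal, the two sums have the same law.
\end{proof}

\appendix

\section{Bounds for the tilted summand}\label{sec:moments}

The bound $|\E[Y^3]|\le2$ holds for every standardized log-concave variable
\cite[Lemma~2]{BE}. In our case, it follows with the rest of
Lemma~\ref{lem:moments} from one series.

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Let $k(t)=K''(t)=t^{-2}-\sinh^{-2}t$. Differentiating Euler's product in the
form $K(t)=\sum_{j\ge1}\log(1+t^2/(\pi^2j^2))$ twice, and using
$\sum_{j\ge1}2/(\pi^2j^2)=1/3$, we get
\begin{equation}\label{eq:series}
 \frac{1/3-k(t)}{t^2}
 =\sum_{j\ge1}\left[\frac2{\pi^2j^2(\pi^2j^2+t^2)}+\frac4{(\pi^2j^2+t^2)^2}\right].
\end{equation}

\medskip\noindent\emph{The moments.}
The function $A=t^{-2}$ satisfies $A''=6A^2$, and $B=\sinh^{-2}t$ satisfies
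$B''=6B^2+4B$. Since $k=A-B$,
\[
 6k^2-k''=12\cdot\frac{t^2}{\sinh^2t}\cdot\frac{1/3-k}{t^2}.
\]
On $(0,\infty)$, both fractions are positive and have negative derivative,
the second by \eqref{eq:series}. Hence
\begin{equation}\label{eq:ode}
 k''<6k^2,\qquad k'''>12kk'.
\end{equation}
As $k>0$, the second inequality prevents $k'$ from having a nonnegative local
maximum in $(0,\infty)$. Since $k'$ tends to zero at $0$ and at $\infty$, we
conclude that $k'<0$. Then $k'^2-4k^3$ has derivative $2k'(k''-6k^2)>0$ and
tends to zero at $\infty$, so $k'^2<4k^3$. The three moment bounds now follow
from \eqref{eq:ode} and the cumulant formulas
\[
 \E[Y^3]=\frac{k'}{k^{3/2}},\qquad
 \E[Y^4]=3+\frac{k''}{k^2},\qquad
 \E[Y^5]=10\,\E[Y^3]+\frac{k'''}{k^{5/2}}.
\]

\medskip\noindent\emph{The characteristic function.}
By \eqref{eq:series}, $\sigma^2=k(t)<1/3$. The same identity at the imaginary
point $is$, with $0<|s|<\pi$, gives $\sin^{-2}s\ge s^{-2}+1/3$. For
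$|s|\ge\pi$ we have $s^{-2}+1/3<1$. Thus
$\sin^2s\le s^2/(1+\sigma^2s^2)$ for every real $s$. Taking $s=v/\sigma$ and
using $\sigma^2+B=A$, we obtain
\[
 |\varphi(v)|^2=\left|\frac{t\sinh(t+is)}{(t+is)\sinh t}\right|^2
 =\frac{1+B\sin^2s}{1+As^2}\le\frac1{1+\sigma^2s^2}=\frac1{1+v^2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNZ}
M.~Bartczak, P.~Nayar, and S.~Zwara,
Sharp variance--entropy comparison for nonnegative Gaussian quadratic forms,
\emph{IEEE Trans. Inform. Theory} \textbf{67} (2021), 7740--7751.

\bibitem{BE}
S.~Bubeck and R.~Eldan,
The entropic barrier: a simple and optimal universal self-concordant barrier,
\emph{Conference on Learning Theory} (2015), arXiv:1412.1587.

\bibitem{Daniels}
H.~E. Daniels, Saddlepoint approximations in statistics,
\emph{Ann. Math. Statist.} \textbf{25} (1954), 631--650.

\bibitem{DLS}
M.~Denuit, C.~Lef\`evre, and M.~Shaked,
The $s$-convex orders among real random variables, with applications,
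\emph{Math. Inequal. Appl.} \textbf{1} (1998), 585--613.

\bibitem{ENT}
A.~Eskenazis, P.~Nayar, and T.~Tkocz,
Gaussian mixtures: entropy and geometric inequalities,
\emph{Ann. Probab.} \textbf{46} (2018), 2908--2945.

\bibitem{Ky}
Vu Khac Ky,
A proof of the Eskenazis--Nayar--Tkocz conjecture on entropy maximization
for cube projections, arXiv:2611.18798 (2026).

\bibitem{LO}
R.~Lata\l a and K.~Oleszkiewicz,
A note on sums of independent uniformly distributed random variables,
\emph{Colloq. Math.} \textbf{68} (1995), 197--206.

\bibitem{MS}
L.~Mattner and I.~Shevtsova,
An optimal Berry--Esseen type theorem for integrals of smooth functions,
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{16} (2019), 487--530.

\bibitem{Pang}
Z.~Pang, Entropy maximization for cube projections,
arXiv:2611.13533 (2026).

\bibitem{Prekopa}
A.~Pr\'ekopa, On logarithmic concave measures and functions,
\emph{Acta Sci. Math. (Szeged)} \textbf{34} (1973), 335--343.

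\bibitem{Senge}
S.~Senge, LAIF: Autoresearch for the rest of us. A framework for open
computational problems, with its results of October and November 2026,
arXiv:2612.01141 (2026).

\end{thebibliography}

\end{document}
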